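\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\renewcommand{\O}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title{THE SUPPORT PROBLEM\\ WITHOUT HOMOTHETIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larsen proved that a rational point $Q$ of an abelian variety over a number
field has a non-zero multiple which is an endomorphic image of a rational
point $P$, provided that modulo almost every prime the order of $Q$ divides
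that of $P$. We deduce this from the theorems of Faltings, Weil,
Mordell--Weil and Chebotarev by two short lemmas about one Frobenius element.
No homothety theorem and no Galois cohomology is needed.
\end{abstract}

This note gives a simpler proof of M.~Larsen's solution \cite{La} of the
support problem for abelian varieties, which was posed by
C.~Corrales-Rodrig\'a\~nez and R.~Schoof \cite{CS}. Larsen's proof uses a
mod~$\ell$ form of Faltings' theorem for large $\ell$, and Serre's theorem that
the homotheties in the $\ell$-adic Galois image have index bounded
independently of $\ell$. A.~Perucca's proof \cite{Pe1,Pe2} uses Bertrand's
theorem on the size of Kummer groups and Bogomolov's homothety
theorem \cite{Bo}, which rests on Hodge--Tate theory. There is also a proof
with a single $\ell$, written up by O.~Wittenberg \cite{Wi} after a preprint of
Larsen and Schoof \cite{LS}. I know these two unpublished texts only at second
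hand, chiefly from \cite{Pe2} and from the work of W.~Gajda and
K.~G\'ornisiewicz \cite{GG}. The version of the method in \cite{GG} is the
closest precedent for what follows. It uses Bogomolov's theorem to find
suitable primes, and Serre's vanishing theorem for the cohomology of the Galois
image \cite{Se} to descend from the field of $\ell$-power torsion.

Here one arbitrarily chosen Frobenius element does both jobs, in
Lemmas~\ref{primes} and~\ref{descent} respectively. The results of Serre,
Bogomolov and Bertrand just mentioned are not used, and Faltings' theorem is
needed only in its basic form, over $\Q_\ell$ for one $\ell$.

The outline remains Larsen's: compare the kernels of two Kummer maps, obtain an
endomorphism by semisimplicity, and conclude by finite generation.
Lemma~\ref{primes} adapts Step~2 of the proof of \cite[Theorem~4.1]{GG}, with a
power of Frobenius in place of a power of a homothety; see also R.~Pink
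\cite{Pi} on reading reductions from the action of Frobenius on division
points. The comparison of eigenvalues in Lemma~\ref{descent} is an elementary
mod~$\ell$ form of an idea that Serre applies to Lie algebras in \cite{Se}.

We prove Larsen's theorem in its original generality \cite[Theorem~1]{La}.

\begin{theorem}\label{main}
Let $K$ be a number field, $\Spec\O$ a non-empty open subscheme of
$\Spec\O_K$, and $\A$ an abelian scheme over $\O$. Assume that
$P,Q\in\A(\O)$ satisfy
\begin{equation}\label{hyp}
nP\equiv0\pmod{\p}\ \Longrightarrow\ nQ\equiv0\pmod{\p}
\end{equation}
for every $n\in\Z$ and every prime $\p$ of $\O$. Then
\begin{equation}\label{conc}
\phi(P)=kQ
\end{equation}
for some $\phi\in\End_\O\A$ and some integer $k>0$.
\end{theorem}

The factor $k$ cannot be omitted \cite[Proposition~2]{La}. Write $A$ for the
generic fiber of $\A$ and $E=\End_KA$. The N\'eron property
\cite[1.2/8]{BLR} gives $\A(\O)=A(K)$ and $\End_\O\A=E$.

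Put $G=\Gal(\bar K/K)$. For a prime number $\ell$, let
$T=\varprojlim A[\ell^n]$ and $V=T\otimes\Q_\ell$. Given a maximal ideal
$\p\nmid\ell$ of $\O$ and a place of $\bar K$ above it, reduction
$X\mapsto\bar X$ is a homomorphism $A(\bar K)\to\A(\bar\F_\p)$ which is
bijective on $\ell^n$-torsion for all $n$. A \emph{Frobenius element} at this
place is an element $F$ of its decomposition group that induces the Frobenius
automorphism of $\bar\F_\p/\F_\p$. If $\ell^nX\in A(K)$ for some $n$, then
$FX-X\in A[\ell^n]$, and therefore
\begin{equation}\label{frob}
FX=X\iff\bar X\in\A(\F_\p).
\end{equation}
Besides the Mordell--Weil theorem, we use the following three results.

\begin{itemize}
\item[(a)] (Chebotarev.) The Frobenius elements above the primes $\p\nmid\ell$
of $\O$ are dense in $G$.
\item[(b)] (Weil; see \cite[Theorem~19.1]{Mi}.) The characteristic polynomial
on $T$ of a Frobenius element above $\p\nmid\ell$ lies in $\Z[x]$ and is
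independent of $\ell$. Its complex roots have absolute value $|\F_\p|^{1/2}$.
\item[(c)] (Faltings \cite[S\"atze 3, 4]{Fa}.) The $G$-module $V$ is
semisimple, and $\End_GV=E\otimes\Q_\ell$.
\end{itemize}

Fix any maximal ideal $\q$ of $\O$, of norm $q$, and let $\alpha_i$ be the roots
attached to it by (b). The product
\[
\Delta=\prod_{h,i,j}(\alpha_h-\alpha_i\alpha_j)
\]
is symmetric in these roots, hence an integer. It is not zero, since
$|\alpha_h|=\sqrt q$ and $|\alpha_i\alpha_j|=q$. We fix a prime number
$\ell\nmid q\Delta$, a place $v$ of $\bar K$ above $\q$, and a Frobenius
element $\sigma$ at $v$. Let $G_n$ be the kernel of the action of $G$ on
$A[\ell^n]$, and let $H=\bigcap_nG_n$.

Multiplying $P$ and $Q$ by $|\A(\F_\q)|$ preserves \eqref{hyp}, and
\eqref{conc} for the new points implies \eqref{conc} for the old ones. So we may
assume that $P$ and $Q$ lie in the kernel of reduction at $v$. Multiplication
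by $\ell$ is bijective on this kernel, because $A(\bar K)$ is divisible and
reduction is bijective on $\ell$-torsion. Let $P_n$ and $Q_n$ be the unique
points of the kernel with
\[
\ell^nP_n=P,\qquad \ell^nQ_n=Q.
\]
Then $\ell P_{n+1}=P_n$ and $\ell Q_{n+1}=Q_n$, and $\sigma$ fixes all these
points by \eqref{frob}.

The hypothesis \eqref{hyp} enters only through the first lemma.

\begin{lemma}\label{primes}
If $\tau\in H$ fixes every $P_n$, then it fixes every $Q_n$.
\end{lemma}

\begin{proof}
Fix $n$, and choose $r\ge1$ with $\sigma^r\in G_n$. The $\ell$-power torsion
points fixed by $\sigma^r$ inject, by reduction at $v$, into the finite group
$\A(\F_{q^r})$. Hence some $\ell^e$ kills them all. By (a), there is a
Frobenius element $F$, at a place above some $\p\nmid\ell$, which agrees with
$\tau\sigma^r$ on $A[\ell^n]$, $A[\ell^{e+1}]$, $P_e$ and $Q_n$. Thus $F$ fixes
$P_e$ and every point of $A[\ell^n]$, it fixes no point of order
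$\ell^{e+1}$, and $FQ_n=\tau Q_n$.

Reduce at this place. By \eqref{frob}, the finite group $M=\A(\F_\p)$ contains
$\bar P_e$ and all the $\ell^n$-torsion of $\A(\bar\F_\p)$, but no point of
order $\ell^{e+1}$. So $\bar P=\ell^e\bar P_e$ has order prime to $\ell$. By
\eqref{hyp} the same holds for $\bar Q$, whence $\bar Q=\ell^nR$ with $R\in M$.
Now $\bar Q_n-R$ is killed by $\ell^n$, so $\bar Q_n\in M$. By \eqref{frob}
again, $Q_n=FQ_n=\tau Q_n$.
\end{proof}

The second lemma explains the choice of $\ell$.

\begin{lemma}\label{descent}
Let $X\in A(\bar K)$ be fixed by $\sigma$ and by $H$. If $G_1$ fixes
$\ell^nX$ for some $n\ge0$, then $G_1$ fixes $X$.
\end{lemma}

\begin{proof}
By induction on $n$, applied to $\ell X$, we may assume that $G_1$ fixes
$\ell X$. Then
\[
\delta\colon G_1\to A[\ell],\qquad \delta(g)=gX-X,
\]
is a homomorphism, and $\delta(\sigma g\sigma^{-1})=\sigma\delta(g)$ because
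$\sigma X=X$. Since $H$ fixes $X$, the point $X$ is defined over some
$K(A[\ell^m])$, so $\delta(G_m)=0$ for large $m$. It is therefore enough to
show, for $m\ge1$, that every $\sigma$-equivariant homomorphism
$G_m/G_{m+1}\to A[\ell]$ is zero.

An element $g\in G_m$ acts on $T$ as $1+\ell^mu$. The map
$g\mapsto u\bmod\ell$ embeds $G_m/G_{m+1}$ in the additive group
$\End(A[\ell])$, compatibly with conjugation by $\sigma$. The eigenvalues of
$\sigma$ on $A[\ell]$ are the reductions $\bar\alpha_i$ of the $\alpha_i$ at a
prime above $\ell$, and those on $\End(A[\ell])$ are the ratios
$\bar\alpha_h/\bar\alpha_j$. As $\ell\nmid\Delta$, the two lists are disjoint,
and a linear map intertwining operators with no common eigenvalue is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the Kummer map
\[
\kappa\colon H\to T\times T,\qquad
\kappa(\tau)=\bigl((\tau P_n-P_n)_n,\ (\tau Q_n-Q_n)_n\bigr).
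\]
Because $H$ fixes all $\ell$-power torsion, $\kappa$ is a continuous
homomorphism, and it is unchanged when $P_n,Q_n$ are replaced by
$g^{-1}P_n,g^{-1}Q_n$ with $g\in G$. Hence
$\kappa(g\tau g^{-1})=g\kappa(\tau)$. So $\kappa(H)$ is a compact $G$-stable
subgroup of $T\times T$, and in particular a $\Z_\ell$-submodule. By
Lemma~\ref{primes} it meets $0\times T$ trivially. Its $\Q_\ell$-span $U$
therefore meets $0\times V$ trivially.

By (c), we can enlarge $U$ to a $G$-stable complement of $0\times V$ in
$V\times V$. This complement is the graph of some
$\gamma\in\End_GV=E\otimes\Q_\ell$. Choose an integer $d>0$ with
$d\gamma\in E\otimes\Z_\ell$, and for each $n$ choose $\phi_n\in E$ congruent
to $d\gamma$ modulo $\ell^n$. Then
\[
d(\tau Q_n-Q_n)=\phi_n(\tau P_n-P_n)\qquad\text{for all }\tau\in H.
\]
In other words, $H$ fixes the point $X_n=dQ_n-\phi_n(P_n)$. This point is also
fixed by $\sigma$, and
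\[
\ell^nX_n=dQ-\phi_n(P)\in A(K).
\]
By Lemma~\ref{descent}, every $X_n$ is defined over the number field
$L=K(A[\ell])$. The class of $dQ$ in $A(L)/EP$ is thus divisible by every power
of $\ell$. This group is finitely generated by the Mordell--Weil theorem, so
the class has finite order. That is \eqref{conc}.
\end{proof}

The same proof applies over a global function field, with $\Spec\O$ an affine
open subscheme of the corresponding curve and $\bar K$ a separable closure.
There, finite generation is the Lang--N\'eron theorem, and (c) is due to Zarhin
and Mori (see \cite[Ch.~XII]{MB}). Bogomolov's theorem, by contrast, is false
over such fields \cite{Za}.

As in \cite[Corollary~6]{La}, the points may lie on different varieties.

\begin{corollary}
Let $\O$ be as in Theorem~\ref{main}, and let $\A$ and $\B$ be abelian schemes
over $\O$. If $P\in\A(\O)$ and $Q\in\B(\O)$ satisfy \eqref{hyp} for all $n$ and
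$\p$, then $\psi(P)=kQ$ for some $\psi\in\Hom_\O(\A,\B)$ and some integer
$k>0$.
\end{corollary}

\begin{proof}
Theorem~\ref{main} gives an endomorphism of $\A\times\B$ taking $(P,0)$ to
$(0,kQ)$ with $k>0$. Compose it with the inclusion of $\A$ and the projection
to $\B$.
\end{proof}

\end{document}
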